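\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ks}{ks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cs}{\mathbin{\#}}

\title{\large\bf TOPOLOGICAL 4-MANIFOLDS AS COVERINGS\\
BRANCHED OVER IMMERSED SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is an integer $d_0$ such that, for each $d\geq d_0$, every closed connected oriented \emph{topological} 4-manifold is a simple $d$-fold covering of $S^4$ branched over a locally flat immersed \emph{closed surface}. The Kirby--Siebenmann invariant is not required to vanish. The immersion is self-transversal away from one point, and this point can be avoided exactly when the invariant is zero. The same holds for compact manifolds, with a prescribed covering on the boundary. This answers a question of Piergallini and Zuddas in the case of immersed surfaces.

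The main tool realizes a regular homotopy of an immersed 3-sphere by adding finitely many sheets to a covering. It also shows that every closed connected spin 4-manifold is a simple covering of $S^4$ branched over a finite union of unknotted 2-spheres.

\medskip\noindent
{\sl Keywords}\/: branched coverings, wild branched coverings, topological 4-manifolds, Kirby--Siebenmann invariant.

\medskip\noindent
{\sl AMS Classification}\/: 57M12, 57M30, 57K40.
\end{abstract}

\section*{Introduction}

Building on the work of Montesinos \cite{Mo78}, Piergallini \cite{Pi95} showed that four sheets and a branch surface with transversal double points suffice to present any closed connected oriented PL 4-manifold as a simple covering of $S^4$. Iori and Piergallini \cite{IP02} traded the double points for a fifth sheet. Piergallini and Zuddas \cite{PZ19} carried both results over to bounded and to open PL manifolds, using the covering moves of \cite{BP12}.

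The paper \cite{PZ19} also treats a closed topological 4-manifold $M$, by covering $\R^4$ with the complement of a point of $M$ and then compactifying. Bian and Zheng \cite{BZ26} have recently used this to obtain branched coverings of spheres by topological manifolds of all higher dimensions. However, the surface is lost in the compactification. The branch set in $\R^4$ may have infinite genus and infinitely many components, so its closure in $S^4$ need not be the image of an immersed closed surface. Moreover, a self-transversal locally flat branch surface forces the Kirby--Siebenmann invariant $\ks(M)$ to vanish. Accordingly, Question 4.1 of \cite{PZ19} asks when the branch set can be a surface, immersed or embedded in a possibly wild way, and whether it can be tame if $\ks(M)=0$.

Our main result, Theorem \ref{main}, says that an immersed closed surface is always enough, in a degree independent of $M$. The immersion is even locally flat. All the wildness lies in the way in which finitely many flat sheets meet at one point. For spin manifolds, Theorem \ref{spin} gives a branch set made of unknotted spheres.

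The key step concerns a map to $\R^4$ that restricts to an immersion near the boundary of its domain. The boundary can always be moved forward, by adding a collar. Lemma \ref{back} shows that it can be moved backward too, at the price of two new sheets and two new branch planes. One application of the lemma serves infinitely many boundary components at once, and this keeps the branch surface of finite type. It leads to Theorem \ref{spin}, and in particular to a wild point coming from the $E_8$ manifold. To transplant this point into an arbitrary manifold we need a relative extension criterion for tame coverings, Theorem \ref{tame}, which also covers the second half of the question.

Some of the ideas have well-known precedents. Our way of adding a sheet is a non-compact form of the usual stabilization. Immersing a punctured manifold is the first step of Kirby's torus trick \cite{Ki69}, and paying for flexibility with singularities of codimension two is reminiscent of wrinkling \cite{EM97}. In Lemma \ref{pieces} we apply the representation of 1-handles by pairs of parallel disks \cite{Mo78,BP12} to the core of a Casson handle.

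Two things are not achieved. We have no estimate for the degree $d_0$, and we do not decide whether the surface can be embedded when $\ks(M)\neq0$. See Section \ref{final}.

Unless otherwise stated we work in the topological category, for which we refer to Freedman and Quinn \cite{FQ90}. Manifolds of dimension three and four are oriented, and coverings preserve orientations. Surfaces may be disconnected and non-orientable.

\section{Definitions and main results}

For $n\geq0$ we put $S^4_n=S^4-\Int(B^4_1\cup\dots\cup B^4_n)$, where the $B^4_i$ are disjoint round balls. For a compact 4-manifold $M$, the invariant $\ks(M)\in\Z_2$ is taken relative to the boundary and summed over the components. It vanishes if $M$ is smoothable, it is additive under gluing along 3-dimensional parts of the boundary, and it is multiplied by $d$ in an unbranched $d$-fold covering.

We follow the terminology of \cite[Section 2]{PZ19}. A branched covering is \emph{tame} if it is locally equivalent to a PL one. A possibly \emph{wild} branched covering between compact manifolds is an open discrete map $p\colon M\to N$ with $p^{-1}(\partial N)=\partial M$ that is tame over the complement of a closed nowhere dense set. It is \emph{simple} if the meridians of the tame part of its branch set $B_p$ have transpositions as monodromies.

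\begin{definition}
A \emph{nodal covering} is a simple tame branched covering of 4-manifolds whose branch set is a properly immersed locally flat surface, singular only at interior transversal double points, called \emph{nodes}. It is \emph{node-free} if the surface is embedded.
\end{definition}

A map from a surface to a 4-manifold is a \emph{locally flat immersion} if it restricts to a locally flat embedding near each point.

\begin{definition}
A simple, possibly wild, branched covering $p\colon M\to N$ of compact 4-manifolds is \emph{almost nodal} if there is a point $y\in\Int N$ such that:
\begin{enumerate}
\item[(1)] $p$ is nodal over $N-\{y\}$;
\item[(2)] $B_p$ is the image of a proper locally flat immersion of a \emph{compact} surface, which is self-transversal away from the preimage of $y$.
\end{enumerate}
\end{definition}

Thus finitely many flat sheets pass through $y$, and nodes formed by distinct sheets may accumulate there. Nodal coverings of compact manifolds are almost nodal.

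\begin{definition}
A \emph{boundary covering} of degree $d$ is a simple $d$-fold covering $b\colon Y\to\partial S^4_n$ branched over a locally flat link, with $Y$ possibly disconnected. It is \emph{fillable} if it is the boundary of a nodal covering $V\to S^4_n$, for some compact $V$. It is \emph{fillable without nodes} if this covering can be taken node-free. For $n=0$, the empty covering is fillable without nodes in every degree.
\end{definition}

The union of two fillable boundary coverings of the same degree, over $\partial S^4_n$ and $\partial S^4_m$, is fillable over $S^4_{n+m}$. Indeed, remove from each base a small ball missing the branch set, and glue the two fillings along the preimages of the new boundary spheres. This creates no nodes. Every closed connected 3-manifold has a boundary covering of each degree $d\geq3$ over $S^3$ that is fillable without nodes, by \cite{Mo78} and stabilization.

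\begin{theorem}\label{main}
There is an integer $d_0$ with the following property. For every compact connected oriented topological $4$-manifold $M$ with $n\geq0$ boundary components and every $d\geq d_0$, there is a $d$-fold almost nodal covering $M\to S^4_n$. Its restriction to the boundary can be any fillable boundary covering $\partial M\to\partial S^4_n$ of degree $d$.
\end{theorem}

For $n=0$, this presents every closed connected oriented topological 4-manifold as a simple covering of $S^4$ branched over a locally flat immersed closed surface. In the spin case much more can be said about the surface, if the degree is allowed to depend on the manifold. A 2-sphere in $S^4$ is \emph{unknotted} if some homeomorphism of $S^4$ takes it to the standard one.

\begin{theorem}\label{spin}
Let $X$ be a closed connected spin topological $4$-manifold. For every sufficiently large $d$ there is a $d$-fold almost nodal covering $P\colon X\to S^4$ whose branch set is a finite union of unknotted $2$-spheres. All these spheres pass through the exceptional point, and this point has a single preimage.
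\end{theorem}

\section{Tame coverings with a given boundary}

A covering of $S^3$ is \emph{ribbon fillable} if it extends to a simple covering of $B^4$ branched over a ribbon surface. We rely on the following case of Theorems 1.4 and 1.10 of \cite{PZ19}.

\begin{theorem}[\cite{PZ19}]\label{PZ}
Let $M$ be a compact connected oriented PL $4$-manifold with connected boundary. Every ribbon fillable simple $d$-fold PL covering $\partial M\to S^3$ with $d\geq4$ extends to a nodal covering $M\to B^4$. If $d\geq5$, the extension can be taken node-free.
\end{theorem}

In the proof of Theorem \ref{main} neither hypothesis is available: the manifold need not be PL, and the boundary covering is only known to be fillable. The next theorem replaces both by necessary conditions.

\begin{theorem}\label{tame}
Let $M$ be a compact connected oriented topological $4$-manifold, and let $b\colon\partial M\to\partial S^4_n$ be a boundary covering of degree $d\geq4$, with $n\geq0$. Then $b$ extends to a $d$-fold nodal covering $M\to S^4_n$ if and only if $\ks(M)=0$ and $b$ is fillable. For $d\geq5$, it extends to a node-free covering if and only if $\ks(M)=0$ and $b$ is fillable without nodes.
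\end{theorem}

In particular, the exceptional point in Theorem \ref{main} is needed precisely when $\ks(M)\neq0$.

\section{Proofs}

We begin by listing the results of 4-dimensional topology that will be used.

\begin{enumerate}
\item[(T1)] Connected non-compact 4-manifolds are smoothable. If $M$ is compact and connected and $\ks(M)=0$, then $M\cs k(S^2\times S^2)$ is smoothable for all large $k$ \cite[Sections 8.2 and 8.6]{FQ90}.

\item[(T2)] Locally flat submanifolds of 4-manifolds have tubular neighborhoods, unique up to isotopy. They can be made transversal by an ambient isotopy supported in any given neighborhood of their intersection. Both statements hold in relative form \cite[Sections 9.3 and 9.5]{FQ90}.

\item[(T3)] A locally flat 3-sphere splits $S^4$ into two balls \cite{Br60}. This remains true if local flatness is only assumed away from one point \cite{Ca63}. The region between two disjoint locally flat 3-spheres is homeomorphic to $S^3\times[0,1]$ \cite{Qu82}.

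\item[(T4)] A compact contractible 4-manifold bounded by $S^3$ is a ball, and the $E_8$ manifold is closed, connected and spin, with $\ks=1$ \cite{Fr82}. A proper locally flat disk in $B^4$ with unknotted boundary, whose complement has fundamental group $\Z$, is isotopic to the standard disk \cite[Theorem 1.2]{CP21}.

\item[(T5)] Let $f_1,\dots,f_r$ be proper maps of disks into a simply connected smooth 4-manifold, with disjointly embedded boundaries and $f_i\cdot f_j=0$ for $i\neq j$. Assume that there are absolute 2-dimensional homology classes $x_i$ of even square with $x_i\cdot f_j=\delta_{ij}$. Then there are disjoint smoothly embedded Casson handles whose first stages are homotopic to the $f_i$ relative to the boundary \cite{Ca86}, \cite[Theorem 3.1]{Fr82}. Every Casson handle is homeomorphic to $B^2\times\R^2$ relative to its attaching region \cite[Theorem 1.1]{Fr82}.

\item[(T6)] Up to deleting part of the boundary, a Casson handle is a union of compact towers $T_1\subset T_2\subset\cdots$. Here $T_1$ is a kinky handle, and $T_{m+1}$ arises from $T_m$ by attaching kinky handles along a framed link, the \emph{tips} of $T_m$. Each $T_m$ is a boundary connected sum of at least one copy of $S^1\times B^3$, and its tips are curves $S^1\times\{*\}$, one in each summand. Attaching 2-handles along the tips of a kinky handle turns it into a standard 2-handle with the same attaching region \cite[Section 2]{Fr82}.
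\end{enumerate}

\subsection*{Partial coverings and slits}

Write $S^4=(S^3\times\R)\cup\{-\infty,\infty\}$ and $E=S^4-\{\infty\}\cong\R^4$. Let $\tau^s$ be the translation $(x,t)\mapsto(x,t+s)$. An \emph{immersion} between 4-manifolds will be a locally injective orientation preserving map.

Fix a closed connected spin 4-manifold $X$ and a point $x_\infty\in X$. By (T1), $X-\{x_\infty\}$ is smoothable. Being open and spin, it is parallelizable, so there is an immersion $g\colon X-\{x_\infty\}\to\R^4\subset S^4$ \cite{Hi61}. Identify a punctured neighborhood of $x_\infty$ with $S^3\times[-3,\infty)$, respecting orientations, in such a way that $g$ is injective near $Q_0\times[-2,2]$ for some round ball $Q_0\subset S^3$. Let $X_t$ be the compact part of $X-\{x_\infty\}$ bounded by $S^3\times\{t\}$. After composing $g$ with a homeomorphism of $S^4$, we can assume that
\[
g \text{ is the identity on } Q_0\times[-2,2],\qquad g(X_2)\subset S^3\times\R .
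\]
The first condition is arranged by (T3). For the second, note that $g(X_2)$ is a proper compact subset of $S^4$, and move two points of its complement to the poles while fixing $Q_0\times[-2,2]$.

Choose a round ball $Q_1\subset\Int Q_0$. For $n\geq0$ consider the flat 4-balls
\[
G_n=(S^3-\Int Q_1)\times[\,n+\tfrac14,\;n+\tfrac34\,]\subset X,
\]
and put $V_0=X-\{x_\infty\}-\bigcup_n\Int G_n$. We define an immersion $f$ of a neighborhood of $V_0$ into $E$ by
\[
f=\begin{cases}
g & \text{on } \Int X_{3/8},\\
\tau^n g\,\tau^{-n} & \text{on } S^3\times(n-\frac38,\,n+\frac38),\ n\geq1,\\
\text{the identity} & \text{on } \Int Q_0\times(0,\infty).
\end{cases}
\]
The formulas agree on the overlaps, and the restriction of $f$ to $V_0$ is proper.

Let $\Sigma=\partial G_0$. Fix a bicollar $\Sigma\times[-1,1]$, with positive side in $G_0$, inside the part of $S^3\times(0,1)$ where $f$ is defined. On this part, for $s\in[0,1]$, replace the formula $\tau g\tau^{-1}$ on $S^3\times(\frac58,1)$ by $\tau^sg\tau^{-s}$, and keep the other two. The result is a continuous family of immersions
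\[
e_s\colon\Sigma\times[-1,1]\to S^3\times\R ,\qquad s\in[0,1].
\]
Near $\partial G_n$ we have $f=\tau^n e_1\tau^{-n}$. At the other end of the family, $e_0$ is a restriction of $g$, so it extends over $G_0$. Our aim is to pass from $e_1$ to $e_0$ on all the boundary spheres at once.

For continuous functions $v\leq u$ on $\Sigma$, we write $[v,u]=\{(x,t)\mid v(x)\leq t\leq u(x)\}$.

\begin{definition}
A \emph{partial covering} is a proper map $p\colon V\to E$, where $V\cong V_0$, together with a union $R$ of finitely many disjoint planes $R_j\cong\R^2$, closed in $V$ and contained in $\Int V$, such that:
\begin{enumerate}
\item[(1)] $p$ is an immersion on $V-R$, and is locally equivalent to $(z,w)\mapsto(z^2,w)$ at the points of $R=\{z=0\}$;
\item[(2)] $p$ is injective on each $R_j$, and $p(R_j)\cup\{\infty\}$ is an unknotted sphere.
\end{enumerate}
Let $e\colon\Sigma\times[-1,1]\to S^3\times\R$ be an immersion and $u\colon\Sigma\to(-1,1)$ a continuous function. The pair $(e,u)$ is \emph{reachable} if there are a partial covering, a number $\varepsilon>0$ and disjoint collars $c_n\colon[u-\varepsilon,u]\to V-R$, $n\geq0$, one for each component of $\partial V$, such that $c_n$ takes the graph of $u$ to the boundary and $p\circ c_n=\tau^n\circ e$.
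\end{definition}

The map $f$ shows that $(e_1,0)$ is reachable, with $R$ empty.

A \emph{slit} for a partial covering $p$ is a closed set $H\subset V$ having a closed neighborhood $\nu H\subset\Int V-R$, with locally flat frontier, such that $p$ is injective on $\nu H$ and
\[
(\nu H,H)\cong(B^3\times[0,\infty),\;D\times[1,\infty)),
\]
where $D\subset\Int B^3$ is a standard 2-disk. To \emph{open} the slit, cut $V$ along $H$, cut a new copy of $E$ along $p(H)$, and glue each side of the first cut to the opposite side of the second. The resulting manifold $V_H$ is mapped to $E$ by $p$ on $V$ and by the identity on the new sheet.

Slits are obtained by thickening. Let $\Gamma\subset\Int V-R$ be closed in $V$, with $p$ injective on $\Gamma$. Suppose that $\Gamma$ is either a locally flat ray, or an infinite chain of disjoint flat 3-balls in which consecutive balls are joined by locally flat arcs. Since $p$ is proper and is a local homeomorphism along $\Gamma$, it is injective on a neighborhood of $\Gamma$. By (T2) we can thicken the ray to a solid half-cylinder, or the arcs to 3-dimensional 1-handles, and obtain a slit as close to $\Gamma$ as we wish.

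\begin{lemma}\label{slit}
Opening a slit $H$ gives a partial covering $V_H\to E$, whose planes are the old ones together with $\partial H$.
\end{lemma}

\begin{proof}
The frontier of $p(\nu H)$ is a locally flat copy of $\R^3$, closed in $E$. By (T3), $\Cl(E-p(\nu H))$ is a closed half-space. Hence the pair $(E,p(H))$ is standard, and $p(\partial H)\cup\{\infty\}$ is unknotted.

The manifold $V_H$ is obtained from $V$ by replacing $\nu H$ with the union of two pieces. One is $\Cl(E-p(\nu H))$. The other is the double covering of $\nu H$ branched along $\partial H$, which is homeomorphic to $\R^3\times[0,1]$. Their union is a closed half-space, as is $\nu H$, and so $V_H\cong V$. The new map is proper and has the required local form along $\partial H$.
\end{proof}

\begin{lemma}\label{back}
Let $u\geq v$ be continuous functions $\Sigma\to(-1,1)$ that agree outside a compact subset of the interior of a flat $3$-ball $Q\subset\Sigma$. Suppose that the immersion $e$ embeds a neighborhood of $[v,u]\cap(Q\times[-1,1])$, with image disjoint from its translates by $\tau^n$, $n\neq0$. If $(e,u)$ is reachable, then so is $(e,v)$.
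\end{lemma}

\begin{proof}
Let $p\colon V\to E$, $\varepsilon$ and $c_n$ show that $(e,u)$ is reachable. After reducing $\varepsilon$, we can assume that the given neighborhood contains the box
\[
K=[v-\varepsilon,u]\cap(Q\times[-1,1]).
\]
The sets $K_n=\tau^ne(K)$ are then disjoint flat 4-balls. Let $Q^*\subset K$ be the graph of $u-\varepsilon/2$ over $Q$. We want a single slit that contains all the balls $c_n(Q^*)$, and whose image meets each $K_n$ only in $\tau^ne(Q^*)$.

In the graph of $u-\varepsilon/2$, take two short disjoint arcs $\sigma^+$ and $\sigma^-$ that start on $\partial Q^*$ and run outward along a collar of $Q$. Let $y^\pm$ be their midpoints. Choose disjoint locally flat arcs $\gamma_n\subset E$, $n\geq0$, tending to $\infty$, such that $\gamma_n$ begins with $\tau^ne(\sigma^+)$, ends with $\tau^{n+1}e(\sigma^-)$ reversed, and meets $\bigcup_mK_m$ only at its endpoints. These arcs need not lift to arcs of $V$ joining the balls $c_n(Q^*)$. An auxiliary slit will provide such lifts.

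\smallskip\noindent\emph{The first slit.}
Let $C\subset V$ be the union of the sets $c_n([u-\varepsilon/4,u])$ and $c_n(K\cap[u-\varepsilon,u])$. The manifold $V\cong V_0$ is connected and has one end. Paths in $V$ can be pushed off $C$ along the collars, and off $R$ by general position. So there is a locally flat proper ray $\rho\subset V-(C\cup R)$ passing through
\[
c_0(y^+),\ c_1(y^-),\ c_1(y^+),\ c_2(y^-),\ \dots
\]
and perpendicular there to the arcs $c_n(\sigma^\pm)$ in the collar coordinates. By general position for curves, we can assume that $p$ is injective on $\rho$, and that $p(\rho)$ meets $\bigcup_n\gamma_n$ only at the images of these points. Thicken $\rho$ to a slit $H'$ disjoint from $C$, so thin that $p(H')$ meets $\bigcup_n\gamma_n$ only at the same points, and transversally. Let $p'\colon V'\to E$ be obtained by opening $H'$.

Now $\gamma_n$ lifts to an arc $a_n\subset V'$. This arc starts on $c_n(\partial Q^*)$ along $c_n(\sigma^+)$, and enters the new sheet at $c_n(y^+)$. It stays there until it crosses the slit again at $c_{n+1}(y^-)$, and it then follows $c_{n+1}(\sigma^-)$ to $c_{n+1}(\partial Q^*)$. It misses all the planes of $p'$.

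\smallskip\noindent\emph{The second slit.}
The map $p'$ is injective on the chain $\bigcup_n(c_n(Q^*)\cup a_n)$. Thicken the arcs $a_n$ to obtain a slit $H$ that meets $C$ only in the balls $c_n(Q^*)$ and satisfies $p'(H)\cap K_n=\tau^ne(Q^*)$ for all $n$. Let $p''\colon V''\to E$ be obtained by opening $H$.

Put $L=[v-\varepsilon/4,u]$, and define $c''_n\colon L\to V''$ as follows. Where $t\geq u(x)-\varepsilon/2$, let $c''_n=c_n$. The image of this part of $L$ lies in $C$. Where $t\leq u(x)-\varepsilon/2$, let $c''_n=\tau^ne$, with values in the sheet added last. This part of $L$ lies in $K$, over the interior of $Q$. The two definitions match, because the upper side of $c_n(Q^*)$ is glued to the lower side of $\tau^ne(Q^*)$ in that sheet. By the choice of the slits, the $c''_n$ are disjoint collars that miss all the planes, and $p''\circ c''_n=\tau^n\circ e$.

Finally, delete from $V''$ the points $c''_n(x,t)$ with $t>v(x)$. This only shortens the collars, so the homeomorphism type is unchanged. What remains shows that $(e,v)$ is reachable.
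\end{proof}

\begin{lemma}\label{homotopy}
The pair $(e_0,0)$ is reachable.
\end{lemma}

\begin{proof}
First we show that if $(e,0)$ is reachable, then so is $(e,-1/2)$. Take a finite partition of unity $\{\varphi_i\}$ on $\Sigma$, with supports in the interiors of small flat 3-balls, and a large integer $k$. Starting from the zero function, subtract the functions $\varphi_i/2k$ one at a time, and repeat this $k$ times. By compactness, every step satisfies the hypothesis of Lemma \ref{back}, provided that the balls are small enough and $k$ is large enough.

The maps $e_s$ are injective on all balls of some fixed radius. Hence there is $\eta>0$ such that, for $|s-s'|<\eta$, we can write $e_{s'}=e_s\circ h$ on $\Sigma\times[-1/4,1/4]$, where $h$ is an embedding into $\Sigma\times(-1/2,1/2)$ close to the inclusion. By (T3), the region between $\Sigma\times\{-1/2\}$ and $h(\Sigma\times\{0\})$ is homeomorphic to $\Sigma\times[0,1]$.

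Suppose that $(e_s,0)$ is reachable, and take a partial covering realizing $(e_s,-1/2)$. For each $n$, attach a copy of this region to the $n$-th boundary sphere and map it by $\tau^ne_s$. The result is a partial covering, and the collars given by $h$ show that $(e_{s'},0)$ is reachable. Finitely many such steps lead from $s=1$ to $s=0$.
\end{proof}

\subsection*{Lemmas on tame coverings}

The first lemma, and its proof, are those of \cite[Section 4]{PZ19}, with a boundary allowed.

\begin{lemma}\label{necessary}
If $M$ is compact and $p\colon M\to S^4_n$ is nodal, then $\ks(M)=0$.
\end{lemma}

\begin{proof}
By (T2), $B_p$ has a closed neighborhood $\nu$ that is a plumbed disk bundle. Both $\nu$ and $p^{-1}(\nu)$ are smoothable. For $C=\Cl(S^4_n-\nu)$, additivity gives $\ks(C)=\ks(S^4_n)=0$. Therefore $\ks(M)=\ks(p^{-1}(C))=\deg(p)\ks(C)=0$.
\end{proof}

\begin{lemma}\label{smooth}
The conditions in Theorem \ref{tame} are sufficient if $M$ is smoothable and $n\geq1$.
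\end{lemma}

\begin{proof}
Since 3-manifolds and locally flat links in them are uniquely smoothable, we can assume that $M$ and $b$ are smooth. Let $q\colon V\to S^4_n$ be a filling of $b$, with branch surface $F$. After adding a collar, $q$ is a product near the boundary. None of the following steps introduces nodes if $F$ has none.

First we make the filling smooth by a pull-back argument (cf.\ Brand \cite{Br80}). By (T2), $F$ has a neighborhood $\nu$ that is a plumbed disk bundle. This carries a smooth structure, standard near $\partial S^4_n$, in which $F$ is a smooth immersed surface. Consider the identity of $S^4_n$, with the standard structure on the source and this structure on the subset $\nu$ of the target. Perturb it, away from the boundary, to a map $\varphi$ that is smooth near $\varphi^{-1}(F)$ and transversal to $F$ and to its nodes. The pull-back of $q$ by $\varphi$ is a smooth filling of $b$, which we still call $q$.

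Next we make $V$ connected. To this end, add to $F$ small unknotted spheres with monodromies $(1\,2),\dots,(d-1\ d)$, inside a ball over which $q$ is trivial.

Join the components of $\partial S^4_n$ by $n-1$ disjoint arcs missing $F$, so that the complement of a regular neighborhood of the boundary and the arcs is a 4-ball $B'$. Put $F\cap B'$ in Morse position with respect to the radius. From each local maximum and each node, draw an arc that rises to $\partial B'$ and meets $F$ only at its initial point, with all these arcs disjoint. Removing their regular neighborhoods from $B'$ leaves a ball $B''$. This has the effect of puncturing $F$ at those points and lifting the punctures to the boundary. Each maximum disappears, and each node is replaced by two saddles, one on each branch. So $F\cap B''$ is embedded and has no local maxima, that is, it is a ribbon surface.

The manifold $V''=q^{-1}(B'')$ is connected. So is its boundary, because $\pi_1(\partial B''-F)\to\pi_1(B''-F)$ is onto for a ribbon surface. The preimage of each arc we used is a disjoint union of arcs, and each of these has one or both ends on the part already removed. Therefore $U=\Cl(V-V'')$ is a collar of $\partial V=\partial M$ with 1-handles attached.

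Since $M$ is connected and both $M$ and $U$ are oriented, $U$ embeds smoothly in $M$ by an extension of the identity of $\partial M$. The closure $M''$ of the complement is connected, and $\partial M''=\partial V''$. By Theorem \ref{PZ}, the ribbon fillable covering $\partial V''\to\partial B''$ extends to a nodal covering $M''\to B''$, which can be taken node-free if $d\geq5$. Its union with $q|_U$ is the required extension of $b$.
\end{proof}

\begin{lemma}\label{pieces}
Let $M$ be a compact connected $4$-manifold with $\ks(M)=0$. There are disjoint compact submanifolds $W_1,\dots,W_k\subset\Int M$, with $k\geq1$, such that each $W_i$ is a node-free $3$-fold covering of $B^4$, and $\Cl(M-\bigcup_iW_i)$ is connected and smoothable.
\end{lemma}

\begin{proof}
By (T1), we can fix a smooth structure on $\widehat M=M\cs k(S^2\times S^2)$ for some $k\geq1$. Let $Z\subset\widehat M$ be the summand $k(S^2\times S^2)$ with an open ball removed, so that $\partial Z$ is a locally flat 3-sphere. Let $\alpha_i,\beta_i$ be a hyperbolic basis of $H_2(Z)$.

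\smallskip\noindent\emph{Recovering $M$ by surgery.}
Take disjoint smooth balls $O_1,\dots,O_k\subset\Int Z$, and in each $O_i$ two standard disks that meet positively at one point and are bounded by a Hopf link. Cap these disks off by singular disks in $\Int Z-\bigcup_i\Int O_i$, so as to represent $\alpha_i$ and $\beta_i$. Distinct caps have intersection number zero, and the classes $\beta_i$ and $\alpha_i$ are duals of even square for them. By (T5), the caps can be replaced by the cores of disjoint Casson handles. We get locally flat spheres $S_i$ and $S_i^*$ of square zero, pairwise disjoint except for one transversal point of $S_i\cap S_i^*$.

The spheres $S_i^*$ show that $Z-\bigcup_iS_i$ is simply connected. So surgery on the $S_i$ turns $Z$ into a simply connected manifold of Euler characteristic one bounded by $S^3$, which is a ball by (T4). Thus this surgery turns $\widehat M$ into $M$.

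\smallskip\noindent\emph{Unknotting a core.}
Fix $i$. Let $D_0\subset S_i$ be the core of the Casson handle, and let $\nu_0=D_0\times B^2$ be a closed product neighborhood of it, given by (T5). Take a tower $T_l$ of this handle that contains $\nu_0$ and whose boundary meets $\nu_0$ only in the attaching region. The group $\pi_1(T_l-D_0)$ is finitely generated, and the direct limit of the groups $\pi_1(T_m-D_0)$ is $\Z$. Hence, for some $m\geq l$, the image of $\pi_1(T_l-D_0)$ in $\pi_1(T_m-D_0)$ is cyclic. Put $T=T_m$.

Let $B$ be obtained from $T$ by abstractly attaching 2-handles $\nu_1,\dots,\nu_r$ along the tips. By (T6), $B$ is a standard 2-handle, so it is a 4-ball and $\partial D_0$ is unknotted in $\partial B$. Again by (T6), $B$ is also obtained by attaching 2-handles to $T_l$. It follows that $\pi_1(T_l-D_0)\to\pi_1(B-D_0)$ is onto. This map factors through $\pi_1(T-D_0)$, so $\pi_1(B-D_0)\cong\Z$. By (T4), $D_0$ is a standard disk in $B$.

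Let $U_i\subset\widehat M$ be the union of $T$ and the thin 2-handle in $O_i$ that completes $\nu_0$ to a tubular neighborhood of $S_i$. It is a smooth submanifold with connected boundary. Surgery on $S_i$ replaces it with
\[
C_i=\Cl(T-\nu_0)\cup(B^3\times S^1),
\]
where the second piece is attached to $D_0\times S^1$ along the product of a hemisphere with $S^1$. Thus $M$ is the union of the $C_i$ and the connected smooth manifold $M_1=\widehat M-\bigcup_i\Int U_i$.

\smallskip\noindent\emph{The covering.}
For $j\geq1$ write $\nu_j=D_j\times B^2$, where $D_j$ is the cocore. Let $A\to B^2$ be the double covering branched over two points, with $A$ an annulus. Take separate copies of
\[
Y_1=\Cl(T-\nu_0),\qquad Y_2=\Cl(B-\nu_0),\qquad Y_3=T .
\]
Glue $D_0\times A$ between the solid tori $D_0\times S^1$ of $Y_1$ and $Y_2$. For $j\geq1$, glue $D_j\times A$ between the solid tori $D_j\times S^1$ of $Y_1$ and $Y_3$. The result $W_i$ is a simple 3-fold covering of $B$, branched over two parallel copies of each of the disjoint disks $D_0,\dots,D_r$.

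Since $D_0$ is standard, $Y_2$ is a product over $D_0\times S^1$. Hence $Y_1\cup(D_0\times A)\cup Y_2\cong C_i$. By (T6), $Y_3$ consists of products over the $r$ solid tori $D_j\times S^1$, joined by $r-1$ 1-handles. Therefore $W_i$ is homeomorphic to $C_i$ with $r-1$ oriented 1-handles attached to its connected boundary. We realize these handles in $M$ as neighborhoods of disjoint smooth arcs in $M_1$, doing so for all $i$. What is left of $M_1$ is smooth and connected.
\end{proof}

\subsection*{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{spin}]
Take a partial covering realizing $(e_0,0)$, as given by Lemma \ref{homotopy}. For each $n$, glue a copy of $G_0$ to the $n$-th boundary sphere and map it by $\tau^ng$. Homeomorphisms of $S^3$ extend over $B^4$, so the resulting manifold is homeomorphic to $X-\{x_\infty\}$. We obtain a proper map $P\colon X-\{x_\infty\}\to E$ that is a local homeomorphism except along the planes $R_j$, where it has the form $(z^2,w)$. It is therefore a branched covering of finite degree. Each further slit, opened along a generic ray, raises the degree by one and adds one plane. So all sufficiently large degrees occur.

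It remains to put the planes $P(R_j)$ in general position. Since $P$ is injective on $R_j$, it restricts to a double branched covering from a closed neighborhood $O$ of $R_j$, disjoint from the other planes, onto a closed neighborhood of $P(R_j)$. On $O$ we may compose $P$ with any homeomorphism of $E$ that is supported in $\Int P(O)$. This moves $P(R_j)$ alone, and leaves it unknotted. By (T2) and induction on $j$, we can make each $P(R_j)$ miss the double points of the previous planes and meet these planes transversally. Now $P$ is nodal.

Put $P(x_\infty)=\infty$. By properness, this extension is continuous, open and discrete. Its branch set is the union of the unknotted spheres $P(R_j)\cup\{\infty\}$, which is the image of a locally flat immersion of their disjoint union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
Necessity follows from Lemma \ref{necessary} and the definition of fillability. For sufficiency, take the $W_i$ of Lemma \ref{pieces}, and put $M_0=\Cl(M-\bigcup_iW_i)$. Stabilize the coverings of the lemma by trivial disks, to obtain node-free coverings $q_i\colon W_i\to B^4_{n+i}$ of degree $d$.

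The maps $b$ and $q_i|_{\partial W_i}$ together form a boundary covering $\partial M_0\to\partial S^4_{n+k}$. The part coming from $q_i$ is filled without nodes by the mirror image of $q_i$. Hence the whole boundary covering is fillable, and it is fillable without nodes if $b$ is. Lemma \ref{smooth} extends it over $M_0$, and we glue the $q_i$ to this extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the $E_8$ manifold. Choose $d_0\geq4$ such that Theorem \ref{spin} applies to $X$ in every degree $d\geq d_0$. Given $M$ and $d$, let $b\colon\partial M\to\partial S^4_n$ be a fillable boundary covering of degree $d$. Such coverings exist, as observed before the statement. If $\ks(M)=0$, we conclude by Theorem \ref{tame}. So assume that $\ks(M)=1$.

Let $P\colon X\to S^4$ be the $d$-fold covering of Theorem \ref{spin}. Choose a flat 4-ball $U$ around $x_\infty$ with $P(U)\neq S^4$. Then choose a flat 4-ball $B$ around $\infty$ such that $\Delta=P^{-1}(B)$ lies in $\Int U$. By (T2), we can assume that $\partial B$ misses the nodes and is transversal to $B_P$. The manifold $X'=X-\Int\Delta$ is a nodal covering of the ball $S^4-\Int B$. Thus $\ks(X')=0$ by Lemma \ref{necessary}, and so $\ks(\Delta)=\ks(X)=1$.

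Every component of $X'$ is mapped onto $S^4-\Int B$. The set $P(U)$ contains $B$ and is not all of $S^4$, so no such component lies in $U$. Hence $U-\Int\Delta$ is connected.

Embed $U$ as a flat ball in $\Int M$, preserving the orientation, and put $M'=M-\Int\Delta$. Then $M'$ is connected, and $\ks(M')=\ks(M)+\ks(\Delta)=0$. Identify $B$ with $B^4_{n+1}$. The maps $b$ and $P|_{\partial\Delta}$ form a boundary covering $\partial M'\to\partial S^4_{n+1}$. It is fillable, since $b$ is fillable and $X'$ fills the second part. By Theorem \ref{tame}, it extends to a nodal covering $p'\colon M'\to S^4_{n+1}$.

The union $p=p'\cup P|_\Delta\colon M\to S^4_n$ is a simple $d$-fold branched covering that extends $b$ and is nodal away from $\infty$. Each branch sphere of $P$ meets $B$ in a compact locally flat surface, with $\infty$ in its interior. Gluing these finitely many surfaces to the compact branch surface of $p'$, we obtain a locally flat immersion of a compact surface with image $B_p$. So $p$ is almost nodal.
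\end{proof}

\section{Final remarks}\label{final}

The constant $d_0$ comes from a single covering of $S^4$ by the $E_8$ manifold. It depends on the number of steps in Lemma \ref{homotopy}, and hence on an immersion that we do not know explicitly. The 4-torus shows that $d_0$ cannot be less than four \cite{BE78}. As far as the degree is concerned, Theorem 2.3 of \cite{PZ19} is therefore not superseded when $\ks(M)\neq0$: it needs only four sheets, though it gives no control over the topology of the branch set.

If $M$ is closed and not smoothable, with $\ks(M)=0$, then no branch surface given by Theorem \ref{tame} is isotopic to a smooth one, since otherwise the covering would provide a smoothing of $M$. Non-smoothable surfaces in $S^4$ were constructed by Conway and Galvin \cite{CG26}.

When $\ks(M)\neq0$, each of our sheets through the exceptional point is embedded, but distinct sheets may meet in infinitely many nodes. Removing nodes as in \cite{IP02} changes the topological type of the surface, and we do not know how to keep it finite while doing so infinitely often. This leaves the following part of \cite[Question 4.1]{PZ19} open.

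\begin{question}
Is a closed connected oriented topological $4$-manifold with $\ks\neq0$ ever a simple covering of $S^4$ branched over a wildly \emph{embedded} closed surface? Does Theorem \ref{main} hold with $d_0=4$?
\end{question}

\begin{thebibliography}{00}

\bibitem{BE78} I. Berstein and A.L. Edmonds, {\sl The degree and branch set of a branched covering}, Invent. Math. {\bf 45} (1978), 213--220.

\bibitem{BZ26} Y.K. Bian and J.J. Zheng, {\sl Branched covers of spheres and exceptional sets of codimension four}, arXiv:2612.45855.

\bibitem{BP12} I. Bobtcheva and R. Piergallini, {\sl On 4-dimensional 2-handlebodies and 3-manifolds}, J. Knot Theory Ramifications {\bf 21} (2012), 1250110.

\bibitem{Br80} N. Brand, {\sl Classifying spaces for branched coverings}, Indiana Univ. Math. J. {\bf 29} (1980), 229--248.

\bibitem{Br60} M. Brown, {\sl A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. {\bf 66} (1960), 74--76; {\sl Locally flat imbeddings of topological manifolds}, Ann. of Math. {\bf 75} (1962), 331--341.

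\bibitem{Ca63} J.C. Cantrell, {\sl Almost locally flat embeddings of $S^{n-1}$ in $S^n$}, Bull. Amer. Math. Soc. {\bf 69} (1963), 716--718.

\bibitem{Ca86} A. Casson, {\sl Three lectures on new infinite constructions in 4-dimensional manifolds}, in ``\`A la recherche de la topologie perdue'', Progr. Math. {\bf 62}, Birkh\"auser 1986, 201--244.

\bibitem{CG26} A. Conway and D. Galvin, {\sl Non-smoothable surfaces in the 4-sphere}, arXiv:2603.22202.

\bibitem{CP21} A. Conway and M. Powell, {\sl Characterisation of homotopy ribbon discs}, Adv. Math. {\bf 391} (2021), 107960.

\bibitem{EM97} Y. Eliashberg and N.M. Mishachev, {\sl Wrinkling of smooth mappings and its applications. I}, Invent. Math. {\bf 130} (1997), 345--369.

\bibitem{Fr82} M.H. Freedman, {\sl The topology of four-dimensional manifolds}, J. Differential Geom. {\bf 17} (1982), 357--453.

\bibitem{FQ90} M.H. Freedman and F. Quinn, {\sl Topology of 4-manifolds}, Princeton Math. Series {\bf 39}, Princeton University Press 1990.

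\bibitem{Hi61} M.W. Hirsch, {\sl On imbedding differentiable manifolds in Euclidean space}, Ann. of Math. {\bf 73} (1961), 566--571.

\bibitem{IP02} M. Iori and R. Piergallini, {\sl 4-manifolds as covers of the 4-sphere branched over non-singular surfaces}, Geom. Topol. {\bf 6} (2002), 393--401.

\bibitem{Ki69} R.C. Kirby, {\sl Stable homeomorphisms and the annulus conjecture}, Ann. of Math. {\bf 89} (1969), 575--582.

\bibitem{Mo78} J.M. Montesinos, {\sl 4-manifolds, 3-fold covering spaces and ribbons}, Trans. Amer. Math. Soc. {\bf 245} (1978), 453--467.

\bibitem{Pi95} R. Piergallini, {\sl Four-manifolds as 4-fold branched covers of $S^4$}, Topology {\bf 34} (1995), 497--508.

\bibitem{PZ19} R. Piergallini and D. Zuddas, {\sl On branched covering representation of 4-manifolds}, J. London Math. Soc. {\bf 100} (2019), 1--16.

\bibitem{Qu82} F. Quinn, {\sl Ends of maps. III: dimensions 4 and 5}, J. Differential Geom. {\bf 17} (1982), 503--521.

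\end{thebibliography}

\end{document}
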